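\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}

\usepackage{hyperref}
\usepackage{slashed}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\fd}{f_\mathrm{FD}}
\newcommand{\eV}{\text{\,eV}}
\newcommand{\keV}{\text{\,keV}}
\newcommand{\MeV}{\text{\,MeV}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Interrupted thermal resonance makes sterile neutrino Dark Matter\\
nearly as cold as oscillations allow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We present a mechanism that generates keV sterile neutrino Dark
  Matter in active-sterile oscillations with an almost step-like
  spectrum. The sterile neutrino is massless until a scalar field gives
  it a Majorana mass at $T\simeq12$\,MeV. Before that moment the
  atmospheric neutrino mass and the ordinary thermal potential create a
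  resonance, which fills both sterile helicities starting from the
  lowest momenta. No lepton asymmetry is needed, and the mixing is well
  below the X-ray limits. For a 4\,keV neutrino the average momentum is
  $\av{p/T}\lesssim0.30$, against about 1 for the resonance induced by
  an oscillating scalar. We also prove that the standard kinetic
  equation in a charge-symmetric plasma cannot give less than 0.24 at
  this mass, whatever the time dependence of masses, mixings and
  potentials. The rescaled Lyman-$\alpha$ limit on the mass is less
  than 20\% above the value that follows from this floor.
\end{abstract}

\maketitle

\section{Introduction}

A singlet fermion $N$ with a mass $M_0$ of a few keV and a small mixing
$\theta_0$ with the active neutrinos is an economical candidate for Dark
Matter (DM)~\cite{WhitePaper}. The mixing lets the primordial plasma
create it through oscillations. The mixing also causes the decay
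$N\to\nu\gamma$, so X-ray searches limit $\theta_0$ from
above~\cite{Xray}. Structure formation limits the DM velocity, which is
proportional to $\av{y}/M_0$. Here $y$ is the conformal momentum,
normalized to $p/T$ at the epoch when the plasma has $g_*=10.75$ degrees
of freedom. The smaller the average $\av{y}$, the lighter the DM can be.

Non-resonant oscillations~\cite{DW} give $\av{y}\simeq3$. A lepton
asymmetry creates a resonance that favours low momenta~\cite{SF} and
reduces $\av{y}$ to values of order one~\cite{LS}. Recent studies of
very large asymmetries~\cite{Vogel,Akita,GK} reach smaller mixing, but
the spectra tend to become warmer~\cite{Vogel,Akita}, and the viable
region found in Ref.~\cite{Vogel} has $M_0\gtrsim10\keV$. Removing the
asymmetry during the production cools the spectrum~\cite{GKK}.
Bezrukov, Chudaykin and Gorbunov~\cite{BCG,BCGlong} instead induced a
resonance with an oscillating scalar field. They obtained
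$\av{y}\simeq\mathcal S^{-1/3}$, where $\mathcal S$ is the entropy
dilution after the production, equal to one in the parameter region of
Ref.~\cite{BCG}. Their spectrum is saturated at $y\lesssim0.2$, but it
falls only as $y^{-5/2}$ relative to the thermal one, and most of the
particles are in this tail.

In this letter we find how cold a spectrum from oscillations can be, and
give a mechanism that comes close to this limit. It joins two known
ingredients. One is the resonance caused by the thermal potential when
the sterile neutrino is \emph{lighter} than the active one, studied long
ago in connection with nucleosynthesis~\cite{EKM,BD,EKT}. The other is a
late phase transition that generates the Majorana mass, which was used
in Ref.~\cite{Elephant} to suppress the production. That work has no
resonance, because its neutrinos form a Dirac pair before the
transition. With an independent active neutrino mass, the massless phase
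can produce all of the DM. The next section derives the spectrum and the
limit, and the third gives an example of the scalar sector.

\section{Thermal neutrino resonance}

We consider the Lagrangian
\begin{equation}
  \label{lagr}
  \begin{split}
  \cL={}& i\bar\nu\slashed\partial\nu+i\bar N\slashed\partial N
   +\frac12(\partial_\mu\phi)^2-U(\phi)\\
  &-\Big(\frac{m_a}{2}\bar\nu^c\nu+m_D\bar\nu N
   +\frac g2\phi\bar N^cN+\mathrm{h.c.}\Big).
  \end{split}
\end{equation}
Here $\nu$ is the heaviest active neutrino in the normal hierarchy. Its
mass $m_a\simeq0.05\eV$ has a separate origin, for example heavy seesaw
partners. We take all masses real and positive, with $m_D\ll m_a$. The
Majorana mass $M=g\phi$ is switched on at a temperature $T_c$,
\begin{equation}
  \label{mass}
  M=M_0\,\Theta(T_c-T),\qquad \theta_0\simeq m_D/M_0 .
\end{equation}
The effect of a finite switching time is estimated in the third section.

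At $T\sim10\MeV$ the Hubble parameter is $H=T^2/M_*$ with
$M_*=2.24\times10^{27}\eV$. In a charge-symmetric plasma neutrinos and
antineutrinos have the same potential and collision
rate~\cite{NR,EKT,DBF},
\begin{equation}
  \label{pot}
  V=-b\,G_F^2\,pT^4,\qquad \Gamma_A=\epsilon|V| .
\end{equation}
The state $\nu$ is 98\% $\nu_\mu$ and $\nu_\tau$, for which $b=22.4$ and
$\epsilon b=0.92$, so $\epsilon=0.041$.

For each momentum and helicity we use the same equation for the density
matrix as Refs.~\cite{BCG,BCGlong},
\begin{equation}
  \label{kin}
  i\dot\rho=[\cH,\rho]-\frac i2\{\Gamma,\rho-\rho_\mathrm{eq}\},
\end{equation}
where $\rho_\mathrm{eq}=\fd(p/T)\,\openone$, $\fd(y)=1/(e^y+1)$ and
$\Gamma=\mathrm{diag}(\Gamma_A,0)$. Up to a multiple of the unit matrix,
\begin{equation}
  \label{ham}
  \cH=\frac1{2p}
  \begin{pmatrix}
    m_a^2(1-x^2) & m_D(m_a+M)\\
    m_D(m_a+M) & M^2
  \end{pmatrix},
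\end{equation}
with $x^2\equiv2p|V|/m_a^2$. Equivalently, $x=y/y_\res$ with
\begin{equation}
  \label{yres}
  y_\res=\frac{T_*^3}{T^3},\qquad
  T_*=\bigg(\frac{m_a}{\sqrt{2b}\,G_F}\bigg)^{1/3}=8.62\MeV .
\end{equation}
While $M=0$ the levels cross at $y=y_\res$, and this resonance climbs
from zero momentum as the Universe cools. Once $M>m_a$ there is no
crossing at any momentum. The sweep is therefore interrupted at
\begin{equation}
  \label{yc}
  y_c=(T_*/T_c)^3 ,
\end{equation}
and modes with $y>y_c$ are never resonant.

At constant $g_*$ the matrix $\rho_\mathrm{eq}$ of a given mode does not
depend on time. If sterile neutrinos are initially absent,
Eq.~\eqref{kin} is then solved exactly by
\[
  \rho=\fd(y)\,(\openone-\psi\psi^\dagger),\qquad
  i\dot\psi=(\cH-i\Gamma/2)\psi ,
\]
where $\psi=(a,s)^T$ starts from $(0,1)^T$. The sterile distribution is
$f_N=\fd P$ with $P=1-|s|^2$.

We take $u=1/x$ as the time variable, so that $\dot u=3Hu$ and
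$pHu=T_*^3/M_*$. For $M=0$ all modes obey one and the same system,
\begin{equation}
  \label{sys}
  \begin{gathered}
  ia'=\Delta a+K\vartheta s,\qquad is'=K\vartheta a,\\
  \Delta=K\big[1-(1+i\epsilon/2)/u^2\big],
  \end{gathered}
\end{equation}
where $\vartheta=m_D/m_a$ and
\begin{equation}
  \label{K}
  K=\frac{m_a^2M_*}{6T_*^3}=\frac{\sqrt{2b}}{6}\,G_FM_*m_a\simeq1460 .
\end{equation}
We solve this system for large $K$ at a fixed value of
\begin{equation}
  \label{gamma}
  \gamma\equiv\pi K\vartheta^2
  =\bigg(\frac{m_D}{7.4\times10^{-4}\eV}\bigg)^2 .
\end{equation}

The ratio $r=a/s$ satisfies
\[
  ir'=\Delta r+K\vartheta(1-r^2),\qquad
  (\ln|s|^2)'=2K\vartheta\,\mathrm{Im}\,r .
\]
Away from the resonance we iterate, $r=r_0+ir_0'/\Delta+\dots$ with
$r_0=-K\vartheta/\Delta$. The expansion parameters $|r_0|^2$ and
$|\Delta'/\Delta^2|$ are small for $|x-1|\gg K^{-1/2}$. Integrating with
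$du=-dx/x^2$ gives
\begin{gather}
  \label{sol}
  \ln|s|^2=-\gamma F(x)-\mathrm{Re}\,r_0^2+\dots,\\
  \label{F}
  F(x)=\frac\epsilon\pi\int_x^\infty
  \frac{dz}{(1-z^2)^2+\epsilon^2z^4/4}.
\end{gather}

In the thin layer around $x=1$ where the iteration fails, $\Delta$ is
linear in $u$ with slope $2K$. There Eq.~\eqref{sys} is the Landau--Zener
problem with one decaying level. The probability to stay in the stable
level is known to be independent of the decay rate~\cite{AS}, and equals
$\exp(-2\pi K^2\vartheta^2/2K)=e^{-\gamma}$. The Lorentzian peak in
\eqref{F} has unit area and gives this same factor. Hence
Eq.~\eqref{sol} holds on both sides of the layer. At $x<1$ there is also
a rapidly oscillating transient, damped as $e^{-K\epsilon(1-x)/2}$,
which averages out in momentum integrals.

At $T_c$ the state $N$ becomes the heavy mass eigenstate and its
distribution freezes. To leading order in $1/K$, outside the layer,
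\begin{equation}
  \label{spec}
  f_N(y)=\fd(y)\Big[1-e^{-\gamma F(y/y_c)}\Big].
\end{equation}
Below $y_c$ the bracket is close to $1-e^{-\gamma}$. At $y_c$ it drops
over an interval of a few per cent in momentum. Far above $y_c$ it equals
$(\gamma\epsilon/3\pi)(y_c/y)^3\simeq0.004\,\gamma\,(y_c/y)^3$. The tail
is small because it comes from collisions away from any resonance. In
Ref.~\cite{BCG}, by contrast, the modes in the tail also cross the
resonance.

\subsection{The coldest possible spectrum}

In this subsection Eq.~\eqref{kin} may have any number of flavours, any
Hermitian $\cH(t)$ and any $\Gamma(t)\ge0$. We assume only that the bath
has no chemical potentials, that sterile neutrinos are initially absent,
and that $p/T\ge y$ at all times. The last condition allows any entropy
release before $g_*$ reaches 10.75. After neutrino decoupling, $T$ means
the neutrino temperature.

Let $X=\fd(y)\openone-\rho$, and let $\mathcal U(t,t')$ be the evolution
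operator of $\cH-i\Gamma/2$. Equation~\eqref{kin} gives
\begin{multline*}
  X(t)=\mathcal U(t,t_0)X(t_0)\,\mathcal U^\dagger(t,t_0)\\
  +\int_{t_0}^t\!dt'\,\big[\fd(y)-\fd(p/T)\big]\,
  \mathcal U(t,t')\Gamma(t')\,\mathcal U^\dagger(t,t').
\end{multline*}
Both terms are positive semidefinite. Therefore, with no approximation,
\begin{equation}
  \label{max}
  0\le f_N(y)\le\fd(y).
\end{equation}
Ceilings of this kind underlie the phase-space limits on the DM
mass~\cite{phase}. We turn it into a limit on momenta by the standard
``bathtub'' argument~\cite{LL}.

One thermal neutrino species has $\Omega h^2=M_0/94.1\eV$ and
$\int y^2\fd\,dy=1.803$. The abundance $\Omega_Nh^2=0.120$ thus requires
\begin{equation}
  \label{I}
  I\equiv\int_0^\infty y^2f_N\,dy=0.0204\,\frac{\text{keV}}{M_0},
\end{equation}
where $f_N$ is averaged over the two helicities. Define $y_F$ by
$J(y_F)=I$, with
\[
  J(y)=\int_0^yz^2\fd\,dz
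  =\frac{y^3}{6}\Big(1-\frac{3y}{8}+\frac{y^3}{48}+\dots\Big).
\]
We denote averages over the step $\fd\Theta(y_F-y)$ by
$\av{\cdot}_{\min}$. For an increasing function $W$ and any $z>0$, put
\begin{equation}
  \label{D}
  D_W(z)=\!\int_0^\infty\!\! y^2\big[W(y)-W(z)\big]
  \big[f_N-\fd\Theta(z-y)\big]dy .
\end{equation}
By \eqref{max} the two brackets have the same sign, so $D_W\ge0$. At
$z=y_F$ the term with $W(z)$ integrates to zero, and
$D_W(y_F)=I(\av W-\av W_{\min})$. Finally,
$D_W'(z)=W'(z)[J(z)-I]$, so $D_W$ is smallest at $y_F$. Hence for every
$z$
\begin{equation}
  \label{two}
  0\le\av W-\av W_{\min}\le D_W(z)/I .
\end{equation}

The step thus minimizes every increasing function of momentum on
average, including the velocity and the free-streaming length. Since
$\fd<1/2$, the same argument gives the explicit floor
\begin{equation}
  \label{floor}
  \av y\ge\av y_{\min}>\frac34(6I)^{1/3}
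  =0.37\Big(\frac{\text{keV}}{M_0}\Big)^{1/3}.
\end{equation}
Mechanisms outside this class, such as direct pair creation by a scalar
field~\cite{BCG}, still obey $f_N\le1$. For them the last expression is
lowered by $2^{1/3}$, to the value for a degenerate Fermi
gas~\cite{Carena}.

\subsection{Spectrum with interrupted resonance}

To compare \eqref{spec} with the floor we use \eqref{two} with $W=y$ and
$z=y_c$,
\[
  D_y(y_c)=y_c^4\!\int_0^\infty\!\! x^2|x-1|\,
  \big|P-\Theta(1-x)\big|\,\fd(y_cx)\,dx .
\]
The factor $|x-1|$ makes the detailed shape of the edge unimportant. We
take $\gamma\simeq2$ and split the integral at $|x-1|=d$, with
$d=0.05\simeq2K^{-1/2}$.

Inside the layer we use only $|P-\Theta|\le1$ and $\fd<1/2$. Its
contribution is below $d^2y_c^4/2$.

Below the layer $|P-\Theta|\simeq e^{-\gamma}$, which contributes at most
$e^{-\gamma}y_c^4/24$. The deviation of $F$ from unity raises this part
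by 3\%, less than the margin left by replacing $\fd$ with $1/2$.

Above the layer $P\le\gamma F\le(\gamma\epsilon/\pi)G(x)$, where
\begin{equation}
  \label{G}
  G(x)=\int_x^\infty\!\!\frac{dz}{(z^2-1)^2}\le\frac1{3x^2(x-1)} .
\end{equation}
Both sides vanish at infinity, and comparing their derivatives reduces
the inequality to $4x^2-x-2\ge0$, which holds for $x\ge1$. The explicit
form $G=\frac{x}{2(x^2-1)}-\frac14\ln\frac{x+1}{x-1}$ shows that for
$x>1+d$ the inequality survives the addition of
$[K\epsilon(x^2-1)^2]^{-1}$ to $G$. It therefore covers the term
$\mathrm{Re}\,r_0^2$ in \eqref{sol} as well. This region contributes at
most $(\gamma\epsilon/3\pi)\,y_c^3\ln(1+e^{-y_c})$.

The abundance fixes $y_c$ through
\begin{equation}
  \label{abund}
  I\simeq(1-e^{-\gamma})J(y_c).
\end{equation}
The outer wing of \eqref{F} adds more particles than the inner wing
removes. Dropping both overestimates $y_c$ slightly, which only weakens
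the estimate below. Collecting the three parts, with $3d^2<0.01$, we
obtain our main result,
\begin{equation}
  \label{main}
  \av y-\av y_{\min}\lesssim
  \frac{\big(\frac14e^{-\gamma}+0.01\big)y_c
        +\frac{2\gamma\epsilon}{\pi}\ln(1+e^{-y_c})}
       {(1-e^{-\gamma})\big(1-\frac38y_c\big)} .
\end{equation}
For $\gamma=2$ the right-hand side is 0.05--0.07 over the mass range of
Table~\ref{tab}. In the formal limit $\gamma\to\infty$,
$\gamma/K\to0$, $\gamma\epsilon\to0$ the spectrum tends to the step
itself. The floor $\av y_{\min}$ is therefore sharp for
Eq.~\eqref{kin}.

\begin{table}[t]
\caption{The floor on the average momentum, and the parameters of the
  interrupted resonance for $\gamma=2$ and $\Omega_N=\Omega_{DM}$. The
  last column is the upper estimate \eqref{main}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M_0$, keV & $y_F$ & $\av y_{\min}$ & $y_c$ & $T_c$, MeV & $\av y$\\
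\hline
1  & 0.534 & 0.394 & 0.563 & 10.4 & 0.47\\
2  & 0.417 & 0.309 & 0.439 & 11.3 & 0.37\\
4  & 0.326 & 0.243 & 0.343 & 12.3 & 0.30\\
7  & 0.269 & 0.200 & 0.283 & 13.1 & 0.25\\
10 & 0.238 & 0.177 & 0.250 & 13.7 & 0.23
\end{tabular}
\end{ruledtabular}
\end{table}

The present mixing follows from \eqref{mass} and \eqref{gamma},
\begin{equation}
  \label{theta}
  \sin^22\theta_0=2.2\times10^{-12}\,\gamma\,
  \Big(\frac{\text{keV}}{M_0}\Big)^2 .
\end{equation}
For all entries of Table~\ref{tab} it is well below the X-ray
limits~\cite{WhitePaper,Xray}.

Reference~\cite{BCG} translates the Lyman-$\alpha$ limit
$m_\mathrm{NRP}>8\keV$ on non-resonant production by matching average
velocities, $M_0/\av y>8\keV/3.15$, and finds $M_0>2.5\keV$. With the
same data and the same procedure, Eq.~\eqref{main} allows
\begin{equation}
  \label{old}
  M_0\gtrsim1.1\keV ,
\end{equation}
while the floor corresponds to $1.0\keV$.

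Present data are stronger. A thermal relic of mass $m_\mathrm{th}$ has
$\av y=0.71(\text{keV}/m_\mathrm{th})^{1/3}$, so the limit
$m_\mathrm{th}>5.7\keV$~\cite{Irsic} becomes $M_0/\av y>14.4\keV$. This
gives
\begin{equation}
  \label{new}
  M_0\gtrsim4.2\keV ,
\end{equation}
and the floor corresponds to $3.6\keV$. The value
$\av y=\mathcal S^{-1/3}$ quoted for the induced resonance would require
$14\keV$ at $\mathcal S=1$. Even the largest dilution available in the
Standard Model, $\mathcal S\simeq10$, would leave $6.7\keV$. Our
spectrum is also colder than that from decays of a thermalized scalar,
$\av y=2.45\,\mathcal S^{-1/3}$~\cite{decay}. It is colder than a thermal
sterile population diluted to the DM density~\cite{BHL}, for which the
limit is $5.7\keV$.

The root mean square velocity gives more weight to the tail. Taking
$W=y^2$ multiplies the integrand of $D_y$ by $y+y_c$. The same three
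estimates then bound $\av{y^2}-\av{y^2}_{\min}$ by \eqref{main} with the
numerator
\[
  \Big(\frac25e^{-\gamma}+0.02\Big)y_c^2
  +\frac{2\gamma\epsilon}{\pi}\Big(\frac{\pi^2}{12}+y_c\ln2\Big).
\]
Matching this moment to the thermal relic requires
$M_0/\av{y^2}^{1/2}>12.6\keV$, and changes \eqref{new} to $4.7\keV$.
Either matching is an estimate and does not replace a fit of
\eqref{spec} to the data.

\subsection{Discussion of the parameter region}

The abundance is set mainly by the transition temperature, roughly as
$\Omega_N\propto M_0T_c^{-9}$. The coldness needs no further adjustment.
At $M_0=4\keV$, Eq.~\eqref{main} gives $\av y\lesssim0.34$ for all
$1\le\gamma\le4$. The collision rate in \eqref{pot} is only approximately
linear in $p$, but doubling $\epsilon$ at $\gamma=2$ again gives 0.34.

The electron component of $\nu$, with $b_e=80$, has little effect. If the
two lighter masses are neglected, the active mass-squared matrix has rank
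one. Inverting the active block of $\cH-i\Gamma/2$ then reproduces $r_0$
with $1/b\to\sum_\alpha|U_{\alpha3}|^2/b_\alpha$, where each $b_\alpha$
carries its damping factor $1+i\epsilon_\alpha/2$ and $U_{\alpha3}$ are
the lepton mixing elements. This shifts $b$ by 2\%. Muons change $b$ by
a few per cent at $T_c$. They matter more for modes that resonate above
$20\MeV$, but these have $y<0.08$ and contain a few per cent of the
particles or less.

A sterile neutrino lighter than the active one can amplify a small lepton
asymmetry~\cite{FTV}, which would invalidate \eqref{pot}. We assume that
the initial asymmetry is no larger than the baryonic one, and check that
the sweep ends before the amplification starts. An asymmetry adds
$\pm V_L$ to the potentials of $\nu$ and $\bar\nu$. Put
$\ell=2p_\res V_L/m_a^2$, so that the level splitting is proportional to
$1/x-x\pm\ell$. To first order in a slowly varying $\ell$, the two
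resonances have
\[
  y_\pm=y_\res\Big(1\pm\frac\ell2\Big),\qquad
  \gamma_\pm=\gamma\Big(1\mp\ell\mp\frac{\dot\ell}{6H}\Big).
\]
They convert particles at the comoving rates
$R_\pm\propto y_\pm^2\dot y_\pm\fd(y_\pm)(1-e^{-\gamma_\pm})$, with mean
$R$. The variable $\ell$ is the comoving asymmetry times a positive
factor $C\propto p_\res T^3\propto T$. Lepton number conservation gives
$\dot\ell=-H\ell-C(R_+-R_-)$, that is,
\begin{equation}
  \label{ell}
  \frac{\dot\ell}{\ell}=
  -\frac{H+CR\,\big[3-2q-y_\res(1-\fd(y_\res))\big]}{1+CR\,(1-q)/3H},
\end{equation}
where $q=\gamma/(e^\gamma-1)<1$. The asymmetry decays whenever
$y_\res(1-\fd)<1$, or $y_\res<1.28$. In Table~\ref{tab} the sweep stops
at $y_c<0.6$.

This argument covers slow homogeneous perturbations only. It agrees with
the numerical solutions of the quantum kinetic equations in
Ref.~\cite{DBF}, obtained for $|\delta m^2|\ge10^{-2}\eV^2$. There the
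asymmetry is damped above
$T\simeq18\MeV\,(|\delta m^2|/\text{eV}^2)^{1/6}$. For
$|\delta m^2|=m_a^2$ this temperature is $6.6\MeV$, well below $T_c$.

After the transition, collisions add only
$\delta P\sim\theta_0^2\,\Gamma_A/H$, with
$\Gamma_A/H=3K\epsilon x\simeq180x$. This is negligible for the mixing
\eqref{theta}. During nucleosynthesis the sterile neutrinos contribute
$\Delta N_\mathrm{eff}\simeq(11.3\eV/M_0)\av y/3.15<2\times10^{-3}$.

\section{Mass generation by the scalar}

The jump \eqref{mass} need not be instantaneous. Let $M$ grow
monotonically and pass from $M\lesssim m_a$ to $M\gg m_a$ within a time
$\Delta t\lesssim10^{-3}/H$. Then $x$ is practically constant and
$\Gamma_A\Delta t\lesssim0.2x$, so collisions add little. Modes with
$x<1$ cross the resonance once more, with a negligible Landau--Zener
exponent of order $10\gamma H\Delta t$. For $x>1+d$ the mixing in matter,
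\[
  |r_0|\simeq\frac{m_D(m_a+M)}{M^2+m_a^2(x^2-1)},
\]
has a single maximum $\vartheta/[2(x-1)]$, at $M=m_a(x-1)$. To first
order in the mixing, integration by parts bounds the transition
amplitude by the total variation of $r_0$. Hence
\begin{equation}
  \label{rise}
  \delta P\lesssim\vartheta^2/(x-1)^2
\end{equation}
for any shape of the rise. Inserted into $D_y$, this worst case adds
less than 0.015 to the last column of Table~\ref{tab} and moves
\eqref{new} to $4.4\keV$.

An ordinary symmetry-breaking potential gives such a rise. As in
Ref.~\cite{Elephant}, we let a colder hidden sector restore the
symmetry. Its temperature $T_h$ is a fixed fraction of $T$, and it
contains a light scalar $\sigma$ with the coupling
$\kappa\phi^2\sigma^2/2$. This adds $\kappa T_h^2/12$ to the negative
mass squared $-\mu^2$ of $\phi$. With a small linear term, the effective
potential is
\begin{equation}
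  \label{U}
  U=\mu^2v^2\Big(\frac\tau2\varphi^2+\frac14\varphi^4-\eta\varphi\Big),
  \quad \tau=\frac{T^2}{T_c^2}-1,
\end{equation}
where $\varphi=\phi/v$, $M_0=gv$ and $0<\eta\ll1$.

We assume that the field starts at the minimum,
$\tau\varphi+\varphi^3=\eta$. This branch is positive and grows
monotonically as $T$ falls, so no domain walls form. The curvature along
it is $\mu^2(\eta/\varphi+2\varphi^2)>2\mu^2\eta^{2/3}$, and the field
follows the minimum adiabatically if $\eta\mu\gg H$. For
$\tau\gg\eta^{2/3}$ we have $M=\eta M_0/\tau$, and therefore
$H\Delta t\simeq\eta M_0/2m_a$. The two requirements are
\begin{equation}
  \label{window}
  H/\mu\ll\eta\lesssim2\times10^{-3}\,m_a/M_0 .
\end{equation}

As an example, take $M_0=4\keV$, $g=10^{-12}$, $\mu=3\times10^{-4}\eV$,
$\eta=10^{-8}$ and $T_h=T/4$. Then $v=4\times10^{15}\eV$,
$\kappa\simeq10^{-19}$, $\eta\mu/H\simeq45$ and
$H\Delta t\simeq4\times10^{-4}$. The released energy $\mu^2v^2/4$ is
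$4\times10^{-6}$ of that of the plasma. The produced neutrinos shift the
mass squared of $\phi$ by
$g^2T_c^2y_c^2/4\pi^2\simeq5\times10^{-6}\mu^2$, so their backreaction is
negligible. The decay $N\to\nu\phi$ has the rate
$g^2\theta_0^2M_0/16\pi$, which corresponds to a lifetime of about 300
ages of the Universe. The field $\sigma$ ends with the mass
$\sqrt\kappa\,v\simeq1.4\MeV$. We let it decay into massless hidden
fermions, which leave $\Delta N_\mathrm{eff}\sim0.01$. The example shows
that the required history $M(t)$ can be realized. It does not explain
the smallness of the scalar mass and couplings.

\section{Conclusions}

Within the standard kinetic equation, oscillations in a charge-symmetric
plasma cannot produce a spectrum colder than a truncated Fermi--Dirac
distribution. This statement is exact. A sterile neutrino that receives
its mass at $T\simeq10$--$14\MeV$ comes within 0.05--0.07 of this limit
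in $\av y$, to leading order in the small parameter $1/K$. At $4\keV$ its
average momentum is about three times lower than in the induced resonance
of Ref.~\cite{BCG}. The mass limit of that work falls from 2.5 to
$1.1\keV$ with the same data, and present data give about $4.2\keV$.

The resonance needs only the weak interaction and the atmospheric mass
splitting, so the coldest spectra come with a definite mixing,
$\theta_0M_0\simeq10^{-3}\eV$. A numerical solution with the full
collision term and a dedicated Lyman-$\alpha$ analysis would refine the
numbers given here.

\end{document}
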